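\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mat}{Mat}
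\DeclareMathOperator{\rank}{rank}

\title{Failure of the Hasse principle for lines on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over every number field there are smooth cubic fourfolds which contain a line over every completion but no line over the field itself. Such cubics are Zariski dense in an $18$-dimensional subvariety of the moduli space. We also give an explicit example over $\bQ$, which contains no line over any number field of degree prime to $3$. The obstruction is a Brauer class of order $3$ on the Fano variety of lines, coming from three conjugate cubic scrolls.
\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth cubic fourfold $X$ are parametrized by a hyperk\"ahler fourfold $F$ \cite{BD}. When $X$ is defined over a number field $k$, this makes $F$ a natural place to study rational points on higher-dimensional analogues of K3 surfaces. For many $X$, rational points on $F$ are known to become Zariski dense after a finite extension of $k$ \cite{AV,HT}. Here, we ask whether $F$ has a point over $k$ itself. We say that $X$ \textbf{fails the Hasse principle for lines} if it contains a line over every completion $k_v$ but no line over $k$.

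Jahnel and Loughran showed that the Hasse principle for lines can fail for smooth cubic surfaces \cite{JL}, where the scheme of lines is finite. Frei and Ji gave a counterexample among threefold intersections of two quadrics \cite{FJ}, where the lines form a torsor under an abelian surface. In high dimension, Brandes and Dietmann proved that every smooth cubic over $\bQ$ of dimension at least $29$ contains a rational line; they also found a smooth cubic of dimension $9$ without rational lines, for a local reason \cite{BrD}. To our knowledge, the question for cubic fourfolds has remained open. In this case $F$ is geometrically connected and simply connected, so neither of the mechanisms in \cite{JL,FJ} is available.

Our first result is an explicit counterexample.

\begin{theorem}\label{thm:explicitintro}
Let $g(s,t)=s^3+s^2t-2st^2-t^3$. The smooth cubic fourfold
\[
g(x_0,x_1)+7\,g(x_2,x_3)+49\,g(x_4,x_5)=0
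\]
contains a line over $\bR$ and over every $\bQ_p$. It contains no line over $\bQ$, nor over any number field of degree prime to $3$.
\end{theorem}

This cubic has rational points, such as $(2:1:-1:0:0:0)$. It is a twist of the Fermat cubic, but the phenomenon does not depend on such special geometry. Let $\calN$ be the closure, in the $20$-dimensional moduli space of smooth complex cubic fourfolds, of the set of cubics with an equation
\[
\det M=L_1L_2L_3,
\]
where $M$ is a $3\times3$ matrix of linear forms and the $L_i$ are linear forms. By work of B\"ohning, Graf von Bothmer and Marquand \cite{BGM}, $\calN$ is the $18$-dimensional locus of cubics containing a non-syzygetic pair of cubic scrolls in the sense of \cite{BFMQ}.

\begin{theorem}\label{thm:denseintro}
Let $k\subset\bC$ be a number field. The points of $\calN$ represented by smooth cubic fourfolds over $k$ that fail the Hasse principle for lines are Zariski dense in $\calN$.
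\end{theorem}

As for cubic surfaces \cite{JL}, there is a consequence for conics:

\begin{corollary}\label{cor:conics}
Over every number field $k$ there is a smooth cubic fourfold which contains a smooth conic over every completion of $k$ but no conic over $k$.
\end{corollary}

Both theorems come from a Brauer--Manin obstruction \cite{Man} on $F$, given by an algebraic Brauer class. Dimension four is the last in which such an obstruction can occur. Indeed, for a smooth cubic of dimension at least five, the variety of lines is a Fano manifold with geometric Picard group $\bZ$ \cite{DM}, so its algebraic Brauer classes are constant. We do not know whether counterexamples are Zariski dense in the whole moduli space of cubic fourfolds.

To construct the class, we take $L_1,L_2,L_3$ to be conjugate over a cyclic cubic extension $K/k$. Norm forms of cyclic cubic fields, including the field of conductor $7$ used in Theorem~\ref{thm:explicitintro}, already appear in Swinnerton-Dyer's counterexample to the Hasse principle for points on cubic surfaces \cite{SD}. A line on our cubic gives a pencil of $3\times 3$ matrices whose determinant is a norm form. Over $\bZ$, such pencils are related to ideal classes of cubic rings by Bhargava \cite{Bha}. We attach to the pencil an element of $k^\times/N(K^\times)$ and compute it at every place.

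\subsection*{Outline}
Section~\ref{sec:prelims} collects the facts we need about lines and cyclic algebras, and introduces our family of cubics. In Section~\ref{sec:brauer}, we construct the Brauer class and show that it vanishes at good places. In Sections~\ref{sec:explicit} and~\ref{sec:dense}, we prove Theorems~\ref{thm:explicitintro} and~\ref{thm:denseintro} (Theorems~\ref{thm:explicit} and~\ref{thm:dense}), respectively. None of the proofs relies on a computer.

\section{Preliminaries}\label{sec:prelims}

In Section~\ref{subsec:lines} we recall properties of lines on cubic hypersurfaces, and in Section~\ref{subsec:cyclic} we fix conventions on Brauer groups. In Section~\ref{subsec:family}, we describe the cubic fourfolds used in the rest of the paper. We identify a line in projective space with the corresponding two-dimensional vector space.

\subsection{Lines on cubic hypersurfaces}\label{subsec:lines}

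\begin{proposition}\label{prop:lines}\leavevmode
\begin{enumerate}
\item Let $X$ be a smooth cubic fourfold in characteristic zero. Its Fano variety of lines $F$ is a smooth, projective, geometrically integral fourfold. A general line avoids any given closed subset of $X$ of dimension at most $2$.
\item In a family of cubic hypersurfaces in $\bP^n$, $n\geq 3$, the relative Fano scheme of lines is smooth over the base at every line contained in the smooth locus of its fiber.
\item A smooth cubic threefold over $\bF_q$ with $q\geq 11$ contains a line over $\bF_q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first sentence of (1), see \cite{AK}. The lines cover $X$, so a general line is free, and the second sentence follows from \cite[Proposition II.3.7]{Kol}. In (2), the normal bundle of the line is a subbundle of $\calO(1)^{n-1}$ of rank $n-2$ and degree $n-4$. Each of its summands thus has degree at least $-1$, so its first cohomology vanishes. Statement (3) is proved in \cite{DLR}.
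\end{proof}

\subsection{Cyclic algebras}\label{subsec:cyclic}

We refer to \cite{CTS} for the following facts. Let $k$ be a field of characteristic zero, and let $K/k$ be a cyclic cubic extension with a fixed generator $\sigma$ of its Galois group. For a field $E\supset k$, write $K_E=K\otimes_kE$ and let $N\colon K_E\to E$ be the norm. The algebra $K_E$ is either a field or isomorphic to $E^3$. The cyclic algebra construction gives an injective homomorphism
\[
E^\times/N(K_E^\times)\longrightarrow \Br E,\qquad c\longmapsto (K,c).
\]
All cubes, and in particular $-1$, are norms. If $E$ is a $p$-adic field and $K_E/E$ is an unramified field extension, then $c$ is a norm exactly when its valuation is divisible by $3$.

Let $V$ be a smooth integral $k$-variety. Then $\Br V$ injects into $\Br k(V)$. By purity, a class $(K,f)\in\Br k(V)$ lies in $\Br V$ if, at each point $z$ of codimension one, either $K_{k(z)}$ is not a field or the order of $f$ at $z$ is divisible by $3$.

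If $E\supset k$ is a local field and $\alpha\in\Br V$, the evaluation map $V(E)\to\Br E$ is locally constant. The $E$-points of a dense open subvariety are dense in $V(E)$, so it suffices to evaluate $\alpha$ on those. Finally, if $k$ is a number field and $x\in V(k)$, then
\begin{equation}\label{eq:reciprocity}
\sum_v\inv_v\alpha(x)=0 .
\end{equation}

\subsection{Determinants and norms}\label{subsec:family}

Let $\bA$ be the $72$-dimensional affine space of linear maps
\[
\varphi=(M,y)\colon k^6\longrightarrow \Mat_3(k)\oplus K .
\]
To $\varphi$ we attach the cubic
\[
X_\varphi=\{\det M=N(y)\}\subset\bP^5 .
\]
Over $K$, the map $y$ has three conjugate components $L_1,L_2,L_3$, and $N(y)=L_1L_2L_3$.

For injective $\varphi$, the cubic $X_\varphi$ is a linear section of the cubic $\{\det=N\}$ in $\bP^{11}$. The singular locus of the latter consists of the points where the matrix has rank at most one and at least two of the $L_i$ vanish, and it has dimension $5$. By Bertini's theorem, for general $\varphi$, the cubic $X_\varphi$ and its six coordinate hyperplane sections are smooth.

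\begin{lemma}\label{lem:basic}
Suppose that $X=X_\varphi$ is smooth. Then:
\begin{enumerate}
\item $\rank M(e)\geq2$ for every nonzero $e\in\overline{k}{}^6$ with $y(e)=0$;
\item $y$ is injective on a general line of $X$;
\item $X$ contains a line over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y(e)=0$ and $\rank M(e)\leq1$, then $\det M$ and $N(y)$ both vanish to order at least two at $e$. This proves (1).

Matrices of rank at most one have codimension $4$, so (1) gives $\dim\ker y\leq 4$. A smooth cubic fourfold contains no $\bP^3$, so $X\cap\bP(\ker y)$ has dimension at most $2$. Now (2) follows from Proposition~\ref{prop:lines}(1).

For (3), set $L_1$ and the first column of $M$ equal to zero. These four linear equations define a linear subspace of $X_K$ of dimension at least one.
\end{proof}

We often identify $\Mat_3(k)$ with $\End_k(K)$ by choosing a basis of $K$. Over $\overline k$, in the basis of idempotents, elements of $K$ act by diagonal matrices and $\sigma$ acts by a cyclic permutation matrix. Hence
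\begin{equation}\label{eq:detnorm}
\det(a+b\sigma)=N(a)+N(b)\qquad(a,b\in K).
\end{equation}

\section{A Brauer class on the Fano variety of lines}\label{sec:brauer}

Let $X=X_\varphi$ be smooth, and let $F$ be its Fano variety of lines. Consider a pencil $M(s,t)=sM_1+tM_2$ of $3\times3$ matrices over a field $E$. Write its adjugate as $s^2C_0+stC_1+t^2C_2$, and for $r\in E^3$ set
\[
\Phi_r(M)=\det(C_0r,\;C_1r,\;C_2r).
\]
A linear substitution $h\in\GL_2(E)$ in $(s,t)$ multiplies $\Phi_r$ by $\det(h)^3$. Restricting the matrix $M$ of $\varphi$ to lines, we therefore obtain a section $\Phi_r$ of $\calO(3)$ on $\Gr(2,6)$. Its value $\Phi_r(\ell)$ at a line $\ell$ is well defined up to nonzero cubes. In this section we prove the following:

\begin{theorem}\label{thm:class}
There is a class $\alpha\in\Br F$, vanishing over $K$, such that
\[
\alpha(\ell)=(K,\Phi_r(\ell))
\]
for every field $E\supset k$, every $\ell\in F(E)$, and every $r\in E^3$ with $\Phi_r(\ell)\neq0$.
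\end{theorem}

We study $\Phi_r$ over a field in Section~\ref{subsec:pencils} and over a discrete valuation ring in Section~\ref{subsec:dvr}. In Section~\ref{subsec:class}, we deduce the theorem and evaluate $\alpha$ at good places.

\subsection{Pencils of matrices}\label{subsec:pencils}

For $P,Q\in\GL_3(E)$ we have $\adj(PMQ)=\adj(Q)\adj(M)\adj(P)$, so
\begin{equation}\label{eq:transform}
\Phi_r(PMQ)=\det(Q)^2\,\Phi_{\adj(P)r}(M).
\end{equation}
Suppose that $M_1$ is invertible, and put $A=M_1^{-1}M_2$. If $T^3-c_1T^2+c_2T-c_3$ is the characteristic polynomial of $A$, then
\[
\adj(s+tA)=s^2+st\,(c_1-A)+t^2(A^2-c_1A+c_2).
\]
It follows that
\begin{equation}\label{eq:cyclic}
\Phi_r(M)=-\det(\xi,A\xi,A^2\xi),\qquad\text{where }\xi=\adj(M_1)r .
\end{equation}

\begin{lemma}\label{lem:independent}
Let $E'/E$ be a cubic field extension with norm $N$. Suppose that
\begin{equation}\label{eq:normpencil}
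\det(sM_1+tM_2)=N(sy_1+ty_2)
\end{equation}
for elements $y_1,y_2\in E'$ that are linearly independent over $E$. Then $\Phi_r(M)\neq0$ for all $r\neq0$, and its class in $E^\times/N(E'^\times)$ does not depend on $r$.
\end{lemma}
\begin{proof}
The matrix $M_1$ is invertible, and $A$ has the same characteristic polynomial as $y_2/y_1\in E'\setminus E$. Thus $E[A]\cong E'$, and $E^3$ is a one-dimensional vector space over $E[A]$. Every nonzero $\xi$ is therefore a cyclic vector for $A$. Replacing $\xi$ by $B\xi$ with $B\in E[A]^\times$ multiplies \eqref{eq:cyclic} by $\det B$, which is a norm.
\end{proof}

\subsection{Pencils over a discrete valuation ring}\label{subsec:dvr}

Let $R$ be a discrete valuation ring with fraction field $E$, valuation $\nu$, uniformizer $\varpi$, and residue field $\kappa$. Let $E'/E$ be a cyclic cubic extension in which $\nu$ is unramified and inert. Denote its valuation ring by $R'$ and its residue field by $\kappa'$. We write $\kappa^a$ for an algebraic closure of $\kappa$, and a bar for reduction modulo $\varpi$.

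\begin{lemma}\label{lem:dvr}
Let $M_1,M_2\in\Mat_3(R)$ and $y_1,y_2\in R'$ satisfy \eqref{eq:normpencil}, with $y_1,y_2$ linearly independent over $E$. Suppose that $\rank\overline M(s,t)\geq2$ for every nonzero $(s,t)\in(\kappa^a)^2$ such that $s\bar y_1+t\bar y_2=0$ in $\kappa'\otimes_\kappa\kappa^a$. Then $\nu(\Phi_r(M))$ is divisible by $3$ for all $r\neq0$.
\end{lemma}
\begin{proof}
Norms from $E'$ have valuation divisible by $3$. By Lemma~\ref{lem:independent}, it suffices to treat one nonzero $r$.

First suppose that $(\bar y_1,\bar y_2)\neq(0,0)$. After a substitution in $\GL_2(R)$, we may assume that $y_1$ is a unit. Then $M_1\in\GL_3(R)$ and $A\in\Mat_3(R)$. If $\bar y_2/\bar y_1\notin\kappa$, the characteristic polynomial of $\overline A$ is irreducible. Otherwise, a further substitution makes $\bar y_2=0$. Then $\overline A$ is nilpotent, and it has rank $2$ by hypothesis. In both cases $\overline A$ has a cyclic vector, so \eqref{eq:cyclic} shows that some $\Phi_r(M)$ is a unit.

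Now suppose that $y_j=\varpi^iy_j'$ with $i\geq1$ and $(\bar y_1',\bar y_2')\neq(0,0)$, and put $n=3i$. On the projective line over $R/\varpi^n$, the map $M\colon\calO^3\to\calO(1)^3$ has determinant zero. By hypothesis, its $2\times2$ minors have no common zero. Its kernel and cokernel are therefore line bundles. The kernel is isomorphic to $\calO(-d)$ for some $d\geq0$, and is generated by a vector $c(s,t)$ of forms of degree $d$ with no common zero. The cokernel has degree $3-d$ and is a quotient of $\calO(1)^3$, so $d\leq2$.

\emph{Case $d=2$.} Here $\adj\overline M=\bar c(s,t)\,\mu$ for a nonzero constant row vector $\mu$. We claim that the three coefficient vectors of $\bar c$ are linearly independent. If not, then in a suitable basis $\bar c=(q_1,q_2,0)$, with $q_1,q_2$ coprime quadratic forms. These have no linear syzygy, so two columns of $\overline M$ vanish, contradicting the hypothesis on the rank. Thus $\Phi_r(M)$ is a unit for any $r\in R^3$ with $\mu\bar r\neq0$.

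\emph{Case $d=0$.} Multiplying $M$ on the right by an element of $\SL_3(R)$, we may assume that its last column is divisible by $\varpi^n$. Set
\[
M'=M\diag(1,1,\varpi^{-n}).
\]
The first two columns of $\overline M$ are everywhere independent, so $\overline{M'}$ has rank at least $2$ everywhere.

\emph{Case $d=1$.} Multiplying $M$ on the right by an element of $\SL_3(R)$, we may assume that $c=(s,t,0)$. The first two columns of $M$ are then congruent modulo $\varpi^n$ to $tb$ and $-sb$ for a constant vector $b$, and the hypothesis on the rank gives $\bar b\neq0$. Multiplying on the left by an element of $\SL_3(R)$, we make $b$ the first basis vector. Then
\[
M=\begin{pmatrix} m& h\\ \varpi^nC& m'\end{pmatrix},
\]
where $m\equiv(t,-s)$ is a row, $C$ is an integral $2\times2$ block, and $m'$ is a column. Again by the hypothesis on the rank, $\overline{m'}$ vanishes nowhere. Set
\[
M'=\diag(1,\varpi^{-n},\varpi^{-n})\,M\diag(1,1,\varpi^n)=\begin{pmatrix} m& \varpi^nh\\ C& m'\end{pmatrix}.
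\]
Its reduction is block triangular and has rank at least $2$ everywhere.

In the last two cases, $M'$ is integral and $\det M'=N(sy_1'+ty_2')$, so the first part of the proof applies to $M'$. By \eqref{eq:transform}, the values of $\Phi$ on $M$ and $M'$ differ by a change of $r$ and a factor $\varpi^{\pm2n}$. Since $3$ divides $n$, the lemma follows.
\end{proof}

\subsection{Construction of the class}\label{subsec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Since $F$ is geometrically integral, $K_{k(F)}$ is a field. By Lemma~\ref{lem:basic}(2), we may apply Lemma~\ref{lem:independent} to the generic line. Choose a nonzero $r\in k^3$ and a Pl\"ucker coordinate $p$ that is not identically zero on $F$, and set
\[
\alpha=(K,\Phi_r/p^3)\in\Br k(F).
\]
Let $z\in F$ be a point of codimension one such that $K_{k(z)}$ is a field, and let $R=\calO_{F,z}$. Choose a basis of the tautological subbundle over $R$. By Lemma~\ref{lem:basic}(1), the resulting pencil satisfies the hypotheses of Lemma~\ref{lem:dvr}, with $R'=K\otimes_kR$. The order of $\Phi_r/p^3$ at $z$ is therefore divisible by $3$, and so $\alpha\in\Br F$. Clearly $\alpha$ vanishes over $K$.

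It remains to evaluate $\alpha$ at $\ell\in F(E)$. If $K_E$ is not a field, both sides of the formula vanish. Otherwise, Lemma~\ref{lem:independent} applied over $E(F)$ shows that $\alpha_E=(K,\Phi_r/p^3)$ for every nonzero $r\in E^3$ and every choice of $p$. Take $p$ with $p(\ell)\neq0$. If $\Phi_r(\ell)\neq0$, then $\Phi_r/p^3$ is a unit near $\ell$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:good}
Let $k$ be a number field and $v$ a finite place unramified in $K$. Suppose that $\varphi$ maps $\calO_v^6$ into $\Mat_3(\calO_v)\oplus(\calO_K\otimes_{\calO_k}\calO_v)$. Suppose also that, for the reduction of $\varphi$, no nonzero geometric vector $e$ satisfies both $y(e)=0$ and $\rank M(e)\leq1$. Then $\alpha(\ell)=0$ for all $\ell\in F(k_v)$.
\end{corollary}
\begin{proof}
We may assume that $v$ is inert and, by density, that $y$ is injective on $\ell$. Apply Lemma~\ref{lem:dvr} to a basis of $\ell\cap\calO_v^6$.
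\end{proof}

Note that the corollary does not require $X$ to have good reduction at $v$.

\begin{remark}
The class $\alpha$ has a geometric description, which we will not need. For general $\varphi$, the equations $\adj(M)r=0$ define a threefold of degree $3$ in $\bP^5$, and $\Phi_r$ is its Chow form. This threefold meets $X$ in three conjugate cubic scrolls, one in each hyperplane $L_i=0$. They represent the three classes of scrolls found in \cite[Section 2.2]{BFMQ}, whose sum is three times the square of the hyperplane class.
\end{remark}

\section{An explicit cubic fourfold over \texorpdfstring{$\bQ$}{Q}}\label{sec:explicit}

Let $X$ be the cubic of Theorem~\ref{thm:explicitintro}. It is smooth because $g$ has distinct roots. Let $K=\bQ(\theta)$, where $\theta=2\cos(2\pi/7)$. This is a cyclic cubic field of discriminant $49$ with ring of integers $\bZ[\theta]$, and $N(s-t\theta)=g(s,t)$. The element $\lambda=2-\theta$ has norm $7$.

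For $i=0,1,2$, put
\[
u_i=\lambda^i(x_{2i}-x_{2i+1}\theta)\ \in\ U_i:=\bQ\lambda^i+\bQ\lambda^{i+1}.
\]
In these coordinates, $X\subset\bP(U_0\oplus U_1\oplus U_2)$ is given by
\begin{equation}\label{eq:threenorms}
N(u_0)+N(u_1)+N(u_2)=0 .
\end{equation}
By \eqref{eq:detnorm}, we have $X=X_\varphi$ for
\[
M=u_2+u_1\sigma,\qquad y=-u_0,
\]
where endomorphisms of $K$ are written in the integral basis $1,\lambda,\lambda^2$. Let $\alpha\in\Br F$ be the class of Theorem~\ref{thm:class}.

\begin{theorem}\label{thm:explicit}
The variety $F$ has points over every completion of $\bQ$. The class $\alpha$ obstructs the existence of points on $F$ over every number field of degree prime to $3$.
\end{theorem}

We find local lines in Section~\ref{subsec:locallines}. In Sections~\ref{subsec:unramified} and~\ref{subsec:seven}, we evaluate $\alpha$ over local fields in which $K$ is unramified and ramified, respectively.

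\subsection{Local lines}\label{subsec:locallines}

\begin{proposition}\label{prop:locallines}
The cubic $X$ contains a line over $\bR$ and over every $\bQ_p$.
\end{proposition}
\begin{proof}
Over $\bR$, and over $\bQ_p$ for $p\equiv2\pmod3$, we can write $7=c^3$. Then $X$ contains the line
\[
x_0+cx_2=x_1+cx_3=x_4=x_5=0 .
\]

Modulo $3$, the cubic contains the line $(a:0:b:0:a+b:a+b)$, since $g(1,0)=1$ and $g(1,1)=-1$. Along this line, the partial derivatives with respect to $x_1$ and $x_3$ are $a^2$ and $b^2$. The line thus lies in the smooth locus, and it lifts to $\bZ_3$ by Proposition~\ref{prop:lines}(2).

Finally, let $p\equiv1\pmod 3$, and let $\omega\in\bQ_p$ be a primitive cube root of unity. Then
\[
g(s,t)=\beta_1(s-\omega t)^3+\beta_2(s-\omega^2t)^3,\qquad\beta_j=\frac{4-\omega^j}{9},
\]
with $\beta_1+\beta_2=1$ and $\beta_1\beta_2=7/27$. If $p\neq7$, the equation of $X$ becomes a diagonal form with unit coefficients. Write it as a sum of two ternary forms in disjoint variables. Each defines a plane cubic with good reduction, which has a $\bQ_p$-point. The line joining these two points lies on $X$.

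If $p=7$, one of the $\beta_j$ is congruent to $1$, hence is a cube, and the other is $7$ times a cube. The equation of $X$ becomes
\[
z_0^3+7z_1^3+7z_2^3+49z_3^3+49z_4^3+343z_5^3=0 .
\]
This cubic contains the plane $z_0+7z_5=z_1+z_2=z_3+z_4=0$.
\end{proof}

\subsection{The unramified places}\label{subsec:unramified}

\begin{proposition}\label{prop:unramified}
Let $E$ be a finite extension of $\bQ_p$ with normalized valuation $\nu$. If $3$ divides $\nu(7)$, then $\alpha(\ell)=0$ for all $\ell\in F(E)$. In particular, this holds whenever $p\neq7$.
\end{proposition}
\begin{proof}
We may assume that $K_E$ is a field. The extension $K/\bQ$ is ramified only at $7$, and tamely so, hence $K_E/E$ is unramified. We use the notation of Section~\ref{subsec:dvr} with $E'=K_E$. The basis $1,\lambda,\lambda^2$ has discriminant $49$, so it differs from an $R$-basis of $R'$ by a matrix whose determinant has valuation $\nu(7)$. By \eqref{eq:transform}, we may therefore compute $\nu(\Phi_r)$ modulo $3$ in an $R$-basis of $R'$.

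By density, we may assume that $y$ is injective on $\ell$. View $\ell$ as a subspace of $K_E^3$ by means of $(u_0,u_1,u_2)$, and choose a basis of $\ell\cap R'^3$. We check the hypothesis of Lemma~\ref{lem:dvr}. Consider a nonzero geometric vector of the reduced line with $u_0=0$, so that $(u_1,u_2)\neq(0,0)$. Each $u_i$ lies in $\overline U_i\otimes_\kappa\kappa^a$, where $\overline U_i\subset\kappa'$ is the reduction of $(U_i\otimes E)\cap R'$, a two-dimensional $\kappa$-subspace. An element of $\kappa'\setminus\kappa$ has three distinct conjugates, so the three embeddings $\kappa'\to\kappa^a$ restrict to pairwise independent linear forms on $\overline U_i$. A nonzero $u_i$ thus has at least two nonzero coordinates in the basis of idempotents.

In that basis, the principal $2\times2$ minors of $M=u_2+u_1\sigma$ are the products of two coordinates of $u_2$. Those of $M\sigma^{-1}=u_1+u_2\sigma^{-1}$ are the products of two coordinates of $u_1$. Hence $\rank M\geq2$ at the chosen vector, and Lemma~\ref{lem:dvr} gives $\alpha(\ell)=0$.
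\end{proof}

\subsection{The places above \texorpdfstring{$7$}{7}}\label{subsec:seven}

The extension $K_{\bQ_7}/\bQ_7$ is totally and tamely ramified, with uniformizer $\lambda$. Thus $\sigma(\lambda)/\lambda\equiv\omega\pmod\lambda$ for a primitive cube root of unity $\omega\in\bQ_7$, and $7/\lambda^3=N(\lambda)/\lambda^3\equiv1\pmod\lambda$. By Hensel's lemma, there is $\rho\in K_{\bQ_7}$ with
\[
\rho^3=7,\qquad\rho/\lambda\equiv1\pmod\lambda,\qquad\sigma(\rho)=\omega\rho .
\]
A unit of $\bZ_7$ that is a norm is a cube modulo $7$. Since $\omega$ is congruent to $2$ or $4$, it is not a norm. Hence
\[
\iota:=\inv_7(K,\omega)
\]
has order $3$ in $\bQ/\bZ$.

\begin{proposition}\label{prop:seven}
Let $E$ be a finite extension of $\bQ_7$. Then $\inv_E\alpha(\ell)=[E:\bQ_7]\,\iota$ for all $\ell\in F(E)$.
\end{proposition}
\begin{proof}
If $3$ divides the ramification index of $E$, both sides vanish, by Proposition~\ref{prop:unramified}. Assume that it does not. We must show that $\alpha(\ell)=(K,\omega)$ in $\Br E$. The change of basis from $1,\lambda,\lambda^2$ to $1,\rho,\rho^2$ has determinant congruent to $1$ modulo $7$, hence a cube. By \eqref{eq:transform}, we may work in the latter basis.

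The field $K_E=E(\rho)$ is totally ramified over $E$. The absolute value of any nonzero element lies in $|E^\times|\,|\rho|^j$ for a unique $j\in\bZ/3$, which we call its \emph{level}. Nonzero elements of $U_i\otimes E$ have level $i$ or $i+1$. For a nonzero vector $e=(u_0,u_1,u_2)\in\ell$, put $|e|=\max|u_i|$, and define the level of $e$ in the same way. If $e$ has level $j$, the component $u_{j+1}$ cannot attain the maximum, where indices are read modulo $3$. By \eqref{eq:threenorms}, the maximum is attained at least twice, so both other components attain it.

For elements or $E$-linear endomorphisms of $K_E$, write $a\approx b$ if $|a-b|<|b|$, using the operator norm for endomorphisms. After scaling $e$ by an element of $E^\times$, the previous paragraph gives
\begin{equation}\label{eq:leading}
M(e)\approx\begin{cases}1&\text{if $e$ has level }0,\\ \rho\sigma&\text{if $e$ has level }1,\\ \rho^2(\sigma-\omega^m)\ \text{ for some }m&\text{if $e$ has level }2.\end{cases}
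\end{equation}
In the last case, we have arranged that $u_1\approx\rho^2$, and \eqref{eq:threenorms} then forces $u_2\approx-\omega^m\rho^2$.

The line $\ell$ has a basis consisting of vectors of distinct levels. To see this, take any nonzero $e_1\in\ell$, and take $e_2\in\ell$ of minimal absolute value in a nonzero coset of $Ee_1$. Suppose that both have level $j$. Scale $e_1$ so that $u_j(e_1)\approx u_j(e_2)$. Then the components $u_j$ and $u_{j+1}$ of $e_2-e_1$ are both smaller than $|e_2|$. Since the maximum is attained twice, $|e_2-e_1|<|e_2|$, which contradicts minimality.

Order such a basis so that the levels are $(0,1)$, $(0,2)$ or $(1,2)$, and scale it as in \eqref{eq:leading}. Then $M(e_1)$ is invertible, and $A=M(e_1)^{-1}M(e_2)$ satisfies $A\approx A_0$, with $A_0$ as in the table below. In each case $A_0\rho^n=a_n\rho^{n+h}$ for all $n$.
\[
\renewcommand{\arraystretch}{1.25}
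\begin{array}{c|c|c|c|c|c}
\text{levels}&A_0&h&a_n&j&a_j^2\,a_{j+h}\\ \hline
(0,1)&\rho\sigma&1&\omega^n&0&\omega\\
(0,2)&\rho^2(\sigma-\omega^m)&2&\omega^n-\omega^m&m+2&\omega(\omega-1)^3\\
(1,2)&\sigma^{-1}\rho(\sigma-\omega^m)&1&\omega^{-1}(1-\omega^{m-n})&m+1&\omega(1-\omega)^3
\end{array}
\]
The index $j$ is chosen so that $a_j$ and $a_{j+h}$ are units. The last column uses the identity $(1-\omega^2)^2=\omega(1-\omega)^2$.

Take $\xi=\rho^j$. Then $A\xi\approx a_j\rho^{j+h}$ and $A^2\xi\approx a_ja_{j+h}\rho^{j+2h}$. The vectors $\xi,A\xi,A^2\xi$ have distinct levels, so the error terms do not affect the leading term of their determinant. We obtain
\[
\det(\xi,A\xi,A^2\xi)\approx\pm7^b\,a_j^2a_{j+h}
\]
for some integer $b$. Now $-1$ and $7$ are norms, and principal units of $E$ are cubes. In all three cases, the determinant is therefore $\omega$ times a norm. By \eqref{eq:cyclic} and Theorem~\ref{thm:class}, we have $\alpha(\ell)=(K,\omega)$.
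\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The first statement is Proposition~\ref{prop:locallines}. Let $k'$ be a number field, and let $\ell_w\in F(k'_w)$ for each place $w$ of $k'$. The class $\alpha$ vanishes at the archimedean places, where $K$ splits. By Propositions~\ref{prop:unramified} and~\ref{prop:seven},
\[
\sum_w\inv_w\alpha(\ell_w)=\sum_{w\mid7}[k'_w:\bQ_7]\,\iota=[k':\bQ]\,\iota .
\]
If $[k':\bQ]$ is prime to $3$, this sum is nonzero, so $F(k')=\varnothing$ by \eqref{eq:reciprocity}.
\end{proof}

This completes the proof of Theorem~\ref{thm:explicitintro}.

\section{Cubic fourfolds over arbitrary number fields}\label{sec:dense}

Let $k$ be a number field, and fix any cyclic cubic extension $K/k$. We return to the full parameter space $\bA$ of Section~\ref{subsec:family} and prove the following:

\begin{theorem}\label{thm:dense}
The set of $\varphi\in\bA(k)$ for which $X_\varphi$ is smooth and fails the Hasse principle for lines is Zariski dense in $\bA$.
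\end{theorem}

In Section~\ref{subsec:prescribe}, we show that the value of $\alpha$ at a non-split place can be prescribed. In Section~\ref{subsec:approx}, we record an approximation lemma that controls all remaining places. We combine the two in Section~\ref{subsec:conclusion}.

\subsection{Prescribing a local invariant}\label{subsec:prescribe}

\begin{lemma}\label{lem:prescribe}
Let $v$ be a finite place such that $K_v=K\otimes_kk_v$ is a field, and let $c\in k_v^\times$. There is a nonempty open set $\Omega_v\subset\bA(k_v)$ such that, for every $\varphi\in\Omega_v$:
\begin{enumerate}
\item $X_\varphi$ is smooth and contains a line over $k_v$;
\item $\alpha(\ell)=(K,c)$ for every line $\ell\subset X_\varphi$ over $k_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $k_v^6$ with $K_v\oplus K_v$, and identify $\Mat_3(k_v)$ with $\End(K_v)$ using a basis $b_1,b_2,b_3$ of $K_v$. The determinant $\beta=\det(\sigma^ib_j)$ is fixed by $\sigma$, so $\beta\in k_v^\times$. Choose $Q\in\GL_3(k_v)$ with $\det Q=(c\beta)^2$, and set
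\[
\varphi_0(a,z)=\bigl(Q^{-1}(a+z\sigma)Q,\ a\bigr).
\]
By \eqref{eq:detnorm}, the cubic $X_{\varphi_0}$ is the cone $N(z)=0$. All of its lines over $k_v$ lie in the plane $z=0$.

Consider such a line $\ell$, spanned by $(a_1,0)$ and $(a_2,0)$, and put $\tau=a_2/a_1$. The Vandermonde formula gives
\[
\det(1,\tau,\tau^2)=\pm N(\tau-\sigma\tau)/\beta .
\]
Fix a nonzero $r\in k_v^3$. By \eqref{eq:transform}, \eqref{eq:cyclic} and Lemma~\ref{lem:independent},
\[
\Phi_r(\ell)\in\det(Q)^2\beta^{-1}N(K_v^\times)=c\,N(K_v^\times).
\]
The condition $\Phi_r(\ell)\in c\,N(K_v^\times)$ is open on pairs $(\varphi,\ell)$, the condition $\ell\subset X_\varphi$ is closed, and $\Gr(2,6)(k_v)$ is compact. Hence $\varphi_0$ has an open neighborhood $\Omega$ such that $\Phi_r(\ell)\in c\,N(K_v^\times)$ for all $\varphi\in\Omega$ and all lines $\ell\subset X_\varphi$ over $k_v$.

It remains to ensure that lines exist. Fix a line $\ell_0$ over $k_v$ in the plane $z=0$, and consider the affine space of all $\varphi$ that agree with $\varphi_0$ on $\ell_0$. At each geometric point of $\ell_0$, at most one of $L_1,L_2,L_3$ vanishes. So the differential of $\det-N$ is nonzero at its image under $\varphi_0$. For $X_\varphi$ to be singular at that point, this differential must vanish on the images of four vectors complementary to $\ell_0$. This imposes four independent conditions on $\varphi$, whereas the point varies in a curve. Thus there is $\varphi_1\in\Omega$ such that $X_{\varphi_1}$ contains $\ell_0$ and is smooth along it.

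By Proposition~\ref{prop:lines}(2) and the implicit function theorem, $X_\varphi$ contains a line over $k_v$ for all $\varphi$ in a neighborhood of $\varphi_1$ in $\Omega$. Let $\Omega_v$ be the nonempty open subset of this neighborhood on which $X_\varphi$ is smooth.
\end{proof}

\subsection{Avoiding a subset of codimension two}\label{subsec:approx}

The next lemma is a form of strong approximation for the complement of a subset of codimension two in affine space; see \cite{CX}. We include the short proof. Let $S$ be a finite set of places of $k$, containing the archimedean places and at least one finite place, and let $\calO_S$ be the ring of $S$-integers.

\begin{lemma}\label{lem:approx}
Let $B\subset\bA^n_{\calO_S}$ be a closed subscheme whose generic fiber has codimension at least $2$. Suppose that $B(\bF_v)\neq\bF_v^n$ for all $v\notin S$. For each finite $v\in S$, let $\Omega_v\subset k_v^n$ be nonempty and open. Then some $a\in\calO_S^n$ lies in every $\Omega_v$ and has reduction outside $B$ at every $v\notin S$.
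\end{lemma}
\begin{proof}
We may assume that each $\Omega_v$ is a ball. By the Chinese remainder theorem, there is $a_0\in\calO_S^n$ lying in every $\Omega_v$ and outside $B_k$. Its reduction lies in $B$ only for $v$ in a finite set $T_0$.

The lines joining $a_0$ to geometric points of $B_k$ lie in a proper closed subset of $\bA^n_k$. Choose $a_1\in\calO_S^n$ outside this subset, lying in every $\Omega_v$, and with reduction outside $B$ at every $v\in T_0$. The preimage of $B$ under the map $t\mapsto a_0+t(a_1-a_0)$ then has empty generic fiber. It therefore lies over a finite set of places $T_1\supset T_0$.

Take $t\in\calO_k$ congruent to $1$ at the places of $T_0$ and to $0$ at those of $T_1\setminus T_0$. Then $a=a_0+t(a_1-a_0)$ has the required properties.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix a finite place $v_0$ that is inert in $K$. Let $S$ be a finite set containing $v_0$, the archimedean places, the places ramified in $K$, and the places whose residue field has fewer than $11$ elements. Enlarge $S$ so that the $S$-integers of $K$ are free over $\calO_S$. This makes $\bA$ an affine space over $\calO_S$. We define two closed subsets of it.

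Let $B_1$ be the locus of $\varphi$ for which some nonzero geometric vector $e$ satisfies $y(e)=0$ and $\rank M(e)\leq1$. For fixed $e$, this condition has codimension $3+4=7$. Since $e$ varies in $\bP^5$, the generic fiber of $B_1$ has codimension at least $2$.

Let $D_i$ be the locus where $X_\varphi\cap\{x_i=0\}$ is not a smooth cubic threefold, and let $B_2=D_0\cap\dots\cap D_5$. Over $\overline k$, each $D_i$ is a proper closed subset, invariant under translating the image of the $i$th basis vector. A prime divisor contained in $B_2$ would be a component of every $D_i$. It would then be invariant under all translations, which is impossible. So the generic fiber of $B_2$ also has codimension at least $2$.

Put $B=B_1\cup B_2$. A nonzero polynomial vanishing on $B$ is not identically zero on $\bA(\bF_v)$, for all but finitely many $v$. After enlarging $S$, the hypotheses of Lemma~\ref{lem:approx} therefore hold. For each finite $v\in S$ that does not split in $K$, take $\Omega_v$ from Lemma~\ref{lem:prescribe}, with $c$ a non-norm for $v=v_0$ and $c=1$ otherwise. At the other finite places of $S$, impose no condition. By shrinking $\Omega_{v_0}$, we can also avoid any given proper closed subset of $\bA_k$.

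Let $\varphi$ be the point provided by Lemma~\ref{lem:approx}. Then $X=X_\varphi$ is smooth, since $\varphi\in\Omega_{v_0}$. There are three kinds of places to consider.
\begin{itemize}
\item Suppose that $v$ splits in $K$; this includes the archimedean places. Then $X$ contains a line over $k_v$ by Lemma~\ref{lem:basic}(3), and $\alpha$ vanishes over $k_v$.
\item Suppose that $v\notin S$. Some coordinate hyperplane section of $X$ has smooth reduction at $v$, so it contains a line over $k_v$ by Proposition~\ref{prop:lines}(2) and (3). By Corollary~\ref{cor:good}, $\alpha$ vanishes on $F(k_v)$.
\item Suppose that $v\in S$ does not split in $K$. By Lemma~\ref{lem:prescribe}, $F(k_v)$ is nonempty and $\alpha$ is constant on it. The constant is nonzero exactly when $v=v_0$.
\end{itemize}
Thus $F$ has points over every completion, and $\sum_v\inv_v\alpha(\ell_v)\neq0$ for every collection of local points $(\ell_v)$. By \eqref{eq:reciprocity}, we conclude that $F(k)=\varnothing$.
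\end{proof}

By the definition of $\calN$, the rational map from $\bA_\bC$ to $\calN$ is dominant. Theorem~\ref{thm:dense} therefore implies Theorem~\ref{thm:denseintro}.

\begin{proof}[Proof of Corollary~\ref{cor:conics}]
Let $X$ fail the Hasse principle for lines. A general plane through a line of $X$ over $k_v$ meets $X$ in that line and a smooth conic. If $X$ contained a conic over $k$, the plane of the conic would either lie in $X$ or meet $X$ in a residual line. In both cases, $X$ would contain a line over $k$.
\end{proof}

\end{document}
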